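\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\title{Brownian spirals and SLE subpaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hcap}{\operatorname{hcap}}

\begin{document}
\maketitle

\begin{abstract}\noindent
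Planar Brownian motion is known to contain curves of $\SLE_\kappa$ type for
all $\kappa\in[2,8/3]$. We show that for $\kappa<1$ there is no coupling in
which such a curve joins the endpoints of the path inside its trace. The
obstruction is winding. Every arc that crosses a Brownian cutpoint has to
follow infinitely many tight spirals. We measure their tightness by a
conformal invariant, which is at least $9/16$ for these arcs and at most
$\kappa(8+\kappa)/16$ for $\SLE_\kappa$.
\end{abstract}

\section{Introduction}

The trace of planar Brownian motion contains many simple curves, and several
of them have been identified as Schramm--Loewner evolutions. We show here
that the parameter of an SLE that traverses the trace cannot be small.

Let $B$ be planar Brownian motion. A {\bf subpath} of $B$ is a simple arc in
$B[0,1]$ joining $B(0)$ to $B(1)$. It need not respect the order of time. Let
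$Y$ be the Brownian excursion from $0$ to $\infty$ in the upper half plane
$\HH$, and let $K$ be its {\bf filling}, the union of the trace and the
bounded components of its complement.

Call a random arc {\bf locally $\SLE_\kappa$} if there are countably many
random curves, each with law absolutely continuous with respect to chordal
$\SLE_\kappa$ in $\HH$, so that near each of its interior points the arc is a
conformal image of an open subarc of one of them. Chordal, radial and
whole-plane $\SLE_\kappa$ with $\kappa\le4$ are examples, and so is
$\SLE_\kappa(\rho)$ away from the boundary and the force points.

For which $\kappa$ can such an arc run through a Brownian path? The two sides
of $K$ are locally $\SLE_{8/3}$ \citep{lsw03}. \cite{zhan} found $\SLE_2$ as
a loop-erasure, and \cite{cai} recently obtained every value in between. Small
values of $\kappa$ are of particular interest. The smallest dimension of a
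curve in the trace is the subject of a problem of \cite{burdzy90}, see also
\citet[open problem 2]{mp}. The expected answer is $1$; the corresponding
conjecture for graph distances is discussed by \cite{bh} and
\cite{shiraishi}. Since $\SLE_\kappa$ has dimension $1+\kappa/8$
\citep{beffara}, subpaths with $\kappa$ arbitrarily small would solve the
problem. Our main result is that they do not exist.

\begin{theorem}\label{main}
Let $0<\kappa<1$ and let $\gamma$ be locally $\SLE_\kappa$. In every coupling
of $\gamma$ and $B$, the probability that $\gamma$ is a subpath of $B$ is
zero. In every coupling of $\gamma$ and $Y$, the probability that $\gamma$
lies in $K$ and has an endpoint at $0$ is zero.
\end{theorem}

Thus an SLE subpath has dimension at least $9/8$. The second statement
depends only on the law of $K$, so it also holds for $\SLE_6$ conditioned to
avoid the boundary, whose filling has the same law \citep{lsw03}.

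To handle all couplings at once, we find a property that every subpath has
and SLE does not. In Section \ref{s.twist} we define the {\bf twist}
$\tw(\gamma,x)$ of an arc at an interior point. Roughly, it is the largest
$b$ so that, arbitrarily close to $x$, the arc turns by an angle
\[
\sqrt{b\,\log(r/s)\log(1/s)}
\]
about some point while its distance from that point drops from $r$ to $s$.

Call $t\in(0,1)$ a {\bf local cuttime} of $B$ if $B(t)$ is visited only once
during $[0,1]$ and $B[t-\eps,t)\cap B(t,t+\eps]=\emptyset$ for some $\eps>0$.
An arc {\bf crosses} at $t$ if it passes through $B(t)$ from one of these two
sets to the other. The same notions for $Y$ and $K$ are recalled in Section
\ref{s.cut}.

\begin{theorem}\label{bm}
Almost surely, for every local cuttime $t$ and every arc
$\gamma\subset B[0,1]$ that crosses at $t$, we have
$\tw(\gamma,B(t))\ge 9/16$. The same holds for arcs in $K$ that cross at a
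cuttime of $Y$.
\end{theorem}

\begin{theorem}\label{sle}
Let $0<\kappa\le4$. Almost surely, chordal $\SLE_\kappa$ has twist at most
$\kappa(8+\kappa)/16$ at all of its interior points.
\end{theorem}

The two constants agree at $\kappa=1$. The number $9/16$ is a product of two
factors $3/4$ with different origins. One is the dimension of the set of
cutpoints, which gives about $\rho^{-3/4}$ places of size $\rho$ that no
subpath can avoid. The other comes from the half-plane intersection exponent
of $k$ paths as $k\to\infty$, which gives the cost of building a spiral at
one of these places. The restarting property of the excursion at cuttimes,
due to \cite{virag}, lets us try the places one after the other.

To our knowledge, no positive value of $\kappa$ had been excluded before.
\cite{pemantle} showed that the trace contains no line segment, which can be
viewed as the case $\kappa=0$. \cite{cai} showed that his construction has no
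analogue for $\kappa<2$, but this concerns only couplings in which the rest
of the trace comes from an independent loop soup. The winding of SLE was
first studied by \cite{schramm}. \cite{db} predicted its spectrum of spirals,
and Theorem \ref{sle} is a uniform upper bound with the constant that their
formula suggests. \cite{ww} made related predictions for Brownian paths. Rare
local events were used to distinguish a curve from SLE by \cite{mq}, in the
case of Liouville geodesics.

Our results say nothing about $1\le\kappa<2$, or about arcs that cross at no
local cuttime. Nor do they bound the dimension of a general subpath.

Section \ref{s.twist} defines the twist and proves Theorem \ref{sle}. Section
\ref{s.cut} collects what we need about cuttimes. In Section \ref{s.cost} we
bound the probability of a Brownian spiral from below. Section \ref{s.proof}
contains the proofs of Theorems \ref{main} and \ref{bm}, followed by some
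questions.

\section{The twist of an arc}\label{s.twist}

Let $D(z,r)$ be the open disk of radius $r$ about $z$. The letters $c,C$
stand for positive constants that need not be the same at each occurrence.
Standard facts about conformal maps, half-plane capacity and Brownian
excursion measures can be found in \cite{lawler05}.

A list of {\bf parameters} $(z,r,s,\Theta,M)$ consists of a point $z$ and
positive numbers with $M>1$ and $M^2s<r$. Its {\bf outer} and {\bf inner
collars} are the disjoint annuli
\[
\{w:\ r/M\le|w-z|\le Mr\},\qquad \{w:\ s/M\le|w-z|\le Ms\}.
\]

\begin{definition}
An oriented arc has a {\bf spiral} with these parameters if it starts outside
$\overline D(z,Mr)$, reaches $\overline D(z,s/M)$, and has the following
property up to the first time it does so. Its continuous argument about $z$
differs by at least $\Theta$ between any visit to the outer collar and any
visit to the inner collar.

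For an interior point $x$ of an arc $\gamma$, let $\tw(\gamma,x)$ be the
supremum of
\[
\limsup_{n\to\infty}\frac{\Theta_n^2}{\log(r_n/s_n)\log(1/s_n)}
\]
over all sequences of spirals of $\gamma$ with $z_n\to x$, $M_n\to\infty$ and
$M_nr_n\to0$. If there is no such sequence, the twist is $0$.
\end{definition}

\begin{lemma}\label{inv}
The twist at $x$ depends only on an arbitrarily short subarc around $x$. It
is preserved by conformal maps defined near $x$.
\end{lemma}

\begin{proof}
Given a subarc around $x$, the disks $\overline D(z_n,M_nr_n)$ eventually
miss the rest of the arc. This proves the first claim. If $\varphi$ is
conformal, then for $z,w$ in a small disk about $x$ we have
\begin{equation}\label{dist}
\left|\log\frac{\varphi(w)-\varphi(z)}{\varphi'(z)(w-z)}\right|\le\frac12 .
\end{equation}
So a spiral in this disk with $\Theta>1$ and $M>2$ is mapped to a spiral with
parameters
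$(\varphi(z),|\varphi'(z)|r,|\varphi'(z)|s,\Theta-1,M/2)$. The same applies
to $\varphi^{-1}$.
\end{proof}

Now let $\eta$ be chordal $\SLE_\kappa$ in $\HH$ with $\kappa\le 4$, which is
a simple curve \citep{rs}. Its Loewner maps satisfy
$\partial_tg_t=2/(g_t-W_t)$, where $W$ is Brownian motion with variance
$\kappa$. Fix $z\in\HH$ and set
\[
Z_t=g_t(z)-W_t,\quad \theta_t=\arg Z_t,\quad
\Upsilon_t=\Im Z_t/|g_t'(z)|,\quad A_t=\arg g_t'(z),
\]
with $A$ continuous and $A_0=0$. By Koebe's theorem, the distance from $z$ to
$\RR\cup\eta[0,t]$ is between $\Upsilon_t/2$ and $2\Upsilon_t$. Let
$\psi_t$ be the continuous argument of $\eta(t)-z$ with
$\psi_0\in(-\pi,0)$. For $r<\Im z$ let $\tau_r$ be the hitting time of
$\overline D(z,r)$.

\begin{lemma}\label{wind}
If $\tau=\tau_r<\infty$, then $|A_\tau+\psi_\tau|\le3\pi$.
\end{lemma}

\begin{proof}
The function
\[
(t,\zeta)\mapsto\frac{\zeta-g_t(z)}{g_t^{-1}(\zeta)-z}
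\]
extends to a continuous function without zeros on
$[0,\tau]\times\overline\HH$, and it equals $1$ for $t=0$. Let $F(t,\zeta)$
be its continuous argument with $F(0,\cdot)=0$. Then $F(t,g_t(z))=A_t$, and
$F(t,W_t)+\psi_t$ is the argument of $-Z_t$ in $(-\pi,0)$.

By the theorem of \cite{jorgensen}, a Euclidean disk contained in a simply
connected domain is convex in the hyperbolic metric of that domain. Apply
this to the open disk with diameter $[z,\eta(\tau)]$, and approximate the
ends of the diameter from inside. It follows that the hyperbolic geodesic of
$\HH\setminus\eta[0,\tau]$ from $z$ to $\eta(\tau)$ stays in the closure of
this disk. So its argument about $z$ varies by at most $\pi$. Its image under
$g_\tau$ is a circular arc or a segment, whose argument about $g_\tau(z)$
also varies by at most $\pi$. Hence
$|F(\tau,g_\tau(z))-F(\tau,W_\tau)|\le2\pi$.
\end{proof}

Write $S_t=(\sin\theta_t)^{8/\kappa-1}$ and $\lambda=1-\kappa/8$. We use the
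following case of the one-point estimate for SLE
\citep{beffara,lw}: for all $z\in\HH$,
\begin{equation}\label{onept}
\pr(\Upsilon_\infty\le\Upsilon_0/2)\le CS_0 .
\end{equation}

\begin{lemma}\label{tail}
Uniformly for $z$ in a compact subset of $\HH$, for $s<r<\Im z$ and $u\ge0$,
\[
\pr\big(\tau_{s/8}<\infty,\ |\psi_{\tau_s}-\psi_{\tau_r}|\ge u+7\pi\big)
\le Cs^{\lambda}\exp\left(-\frac{2u^2}{\kappa(\log(r/s)+2)}\right).
\]
\end{lemma}

\begin{proof}
In the time $v=\log(\Upsilon_0/\Upsilon_t)$, the Loewner equation and It\^o's
formula give $dA=\cot\theta\,dv$, and $\theta$ is a diffusion with generator
\[
L=\frac\kappa8\,\partial_\theta^2+\frac{\kappa-4}4\cot\theta\,\partial_\theta .
\]
For real $q$, the function
$\phi(\theta)=(\sin\theta)^{8/\kappa-1}e^{q\theta}$ satisfies
$L\phi=(q\cot\theta+\kappa q^2/8-\lambda)\phi$. Therefore
\[
\Upsilon_t^{\kappa q^2/8-\lambda}\,S_t\,e^{q(\theta_t-A_t)}
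\]
is a positive local martingale, and so a supermartingale. (Weighting by it
gives a spiralling SLE of the kind studied by \citealp{ms}.) The case $q=0$
yields $\ev(S_{\tau_r};\,\tau_r<\infty)\le Cr^\lambda$.

Let $T=\log(r/s)$. The ratio $\Upsilon_{\tau_r}/\Upsilon_{\tau_s}$ lies
between $e^T/4$ and $4e^T$. On $\{\tau_r<\infty\}$, optional stopping gives
\[
\ev\big(S_{\tau_s}e^{-q(A_{\tau_s}-A_{\tau_r})};\,\tau_s<\infty
\,\big|\,\FF_{\tau_r}\big)
\le 4S_{\tau_r}\,e^{-\lambda T+\pi|q|+\kappa q^2(T+2)/8}.
\]
If $\tau_{s/8}<\infty$, then $\Upsilon_\infty\le\Upsilon_{\tau_s}/2$. By
\eqref{onept} and the Markov property, this has conditional probability at
most $CS_{\tau_s}$ given $\FF_{\tau_s}$. Altogether,
\[
\ev\big(e^{-q(A_{\tau_s}-A_{\tau_r})};\,\tau_{s/8}<\infty\big)
\le Cs^\lambda e^{\pi|q|+\kappa q^2(T+2)/8},
\]
with $C$ independent of $q$. By Lemma \ref{wind}, the event in the statement
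implies $|A_{\tau_s}-A_{\tau_r}|\ge u+\pi$. Now use Markov's inequality with
$q=\pm4u/(\kappa(T+2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sle}]
Let $b>\kappa(8+\kappa)/16$, so that $2b/\kappa>2-\lambda$. Apply Lemma
\ref{tail} with radii $e^{-m}$ and $e^{-n}$, where $0<m<n$ are integers, with
$u^2=b(n-m+2)n$, and with centers in the grid $(e^{-n}/100)\Z^2$ restricted
to a compact subset of $\HH$. For a given $n$, the probabilities add up to at
most $Cn\,e^{(2-\lambda-2b/\kappa)n}$. Almost surely only finitely many of
these events occur.

Consider a spiral of $\eta$ with $M\ge100$, with $r$ small, and with center
$z$ well inside the compact set. Choose $e^{-m}\in[r,er)$ and
$e^{-n}\in[s,es)$, and let $z'$ be the grid point nearest to $z$. The circles
about $z'$ with these radii lie in the two collars, and $\eta$ hits
$D(z',e^{-n}/8)$. Until $\eta$ reaches the smaller circle, its windings about
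$z$ and $z'$ differ by less than $1$. So if $s$ is small enough, then
\[
\Theta\le 1+7\pi+\sqrt{b\,(\log(r/s)+3)\log(1/s)}.
\]
Along a sequence as in the definition of the twist, $\log(r/s)\to\infty$.
Hence the twist is at most $b$. Finally, exhaust $\HH$ by compact sets and
let $b$ decrease to $\kappa(8+\kappa)/16$.
\end{proof}

\section{Properties of cuttimes}\label{s.cut}

The real and imaginary parts of $Y$ are a Brownian motion and an independent
three-dimensional Bessel process. Away from $0$, the process $Y$ is the
$h$-transform of Brownian motion killed on $\RR$, with $h=\Im$. Let $T_y$ be
the first time that $|Y|=y$. Let $H_t$ be the unbounded component of
$\HH\setminus Y[0,t]$, and let $K_t=\{0\}\cup(\HH\setminus H_t)$. Thus $K$ is
the union of the $K_t$.

We call $t$ a {\bf cuttime} of a path if the position at time $t$, the strict
past and the strict future are pairwise disjoint. Since Brownian cutpoints
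are not double points \citep{bl}, the usual variants of this definition agree
almost surely. Let $G$ be the set of cuttimes of $Y$, including $0$. For
$t\in G$ let $f_t:\HH\to H_t$ be the conformal map with $f_t(0)=Y(t)$ and
$f_t(w)/w\to1$ at infinity. It extends continuously to $\overline\HH$. Set
\[
Y^t=f_t^{-1}\circ Y(t+\cdot),\qquad a_t(y)=y\,|f_t'(iy)| .
\]

The path $Y^t$ meets $\RR$ only at its starting point. This has two
consequences. First, for a positive cuttime $t$ the set
$K\setminus\{Y(t)\}$ is the union of the disjoint, relatively open sets
$K_t\setminus\{Y(t)\}$ and $K\setminus K_t$. An arc in $K$ {\bf crosses} at
$t$ if it meets both. Second, for cuttimes $t'<t$,
\begin{equation}\label{convex}
K_t\setminus K_{t'}\ \text{ lies in the convex hull of }\ Y[t',t].
\end{equation}

Let $\GG_t$ be generated by the path up to time $t$ and by $G\cap[0,t]$.

\begin{fact}[\citealp{virag}, Sections 3 and 5]\label{restart}
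The set $G$ is almost surely closed and unbounded. If $\sigma$ is a
$\GG_t$-stopping time with values in $G$, then, up to a time change,
$Y^\sigma$ is a copy of $Y$ independent of $\GG_\sigma$.
\end{fact}

In particular this applies to the first cuttime at or after any finite
stopping time.

\begin{fact}[\citealp{lawler96,lsw01b}]\label{dimfact}
The set of cutpoints of $B[0,1]$ almost surely has Hausdorff dimension $3/4$.
\end{fact}

We will move between $B$ and $Y$ as follows. Consider the excursions of $B$
into disks with rational center and radius. There are countably many, and
given its endpoints, each is a conformal image of a copy of $Y$. Every local
cuttime $t$ of $B$ is a cuttime of one of them, and the traces of this
excursion and of $B[0,1]$ coincide near $B(t)$.

\begin{lemma}\label{localdim}
Almost surely, every open interval $I$ that meets $G$ satisfies
$\dim Y(G\cap I)\ge3/4$.
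\end{lemma}

\begin{proof}
Fix $\beta<3/4$, and for $0<y\le\infty$ let $E_y$ be the event
$\dim Y(G\cap[0,T_y))>\beta$. By Fact \ref{dimfact} and the preceding
paragraph, $p=\pr(E_\infty)>0$. The events $E_y$ increase to $E_\infty$, and
by scaling they have equal probabilities, so they coincide almost surely.

Let $\sigma$ be the first cuttime at or after $T_1$. If $E_\infty$ fails,
then $E_1$ fails for $Y$ and $E_\infty$ fails for $Y^\sigma$. Hence
$1-p\le(1-p)^2$, and $p=1$. Now apply this to $Y$, and to the excursion
restarted at the first cuttime after each positive rational.
\end{proof}

The next two lemmas compare sizes before and after the map $f_t$.

\begin{lemma}\label{diam}
Let $f:\HH\to\CC$ be a conformal map, let $a(y)=y|f'(iy)|$, and let
$0<\beta<1$. Then
\[
\ev\big(\diam f(Y(0,T_{4y}])\big)^\beta\le C_\beta\sum_{k\ge0}a(2^{-k}y)^\beta .
\]
\end{lemma}

\begin{proof}
The function $x^\beta$ is subadditive, and $a(2y)\le Ca(y)$ by distortion. By
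scaling, it suffices to show that if $f(i)=0$ and $|f'(i)|=1$, then
\begin{equation}\label{oneover}
\pr\Big(\sup_{[T_1,T_2]}|f(Y)|\ge u\Big)\le C/u .
\end{equation}
Let $v(w)$ be the probability that Brownian motion from $w$ hits
$\{|f|\ge u\}$ before $\RR$. The complement of $f(\HH)$ contains an unbounded
connected set within bounded distance of $f(i/2)$, so Beurling's estimate
gives $v(i/2)\le Cu^{-1/2}$.

By the growth theorem, $|f(w)|\le C(\Im w)^{-2}$ for $|w|\le2$. So the points
of $\overline D(0,2)$ where $|f|\ge u$ have height at most $Cu^{-1/2}$. By
the $h$-transform formula, the event in \eqref{oneover} has conditional
probability at most $Cu^{-1/2}v(w)/\Im w$ given $Y(T_1)=w$. The argument of
$Y(T_1)$ has density $(2/\pi)\sin^2\phi$. On the other hand, Brownian motion
from $i/2$ leaves the unit half disk through the semicircle with density at
least $c\sin\phi$. Thus the left side of \eqref{oneover} is at most
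\[
Cu^{-1/2}\int_0^\pi v(e^{i\phi})\sin\phi\,d\phi\le Cu^{-1/2}v(i/2)\le C/u .
\qedhere
\]
\end{proof}

\begin{lemma}\label{holder}
Let $\sigma_0\le\sigma_1\le\cdots$ be $\GG_t$-stopping times with values in
$G$. There is an absolute constant $C$ so that for $0<y<1/2$,
\[
\pr\big(\sigma_j<T_1\text{ and }a_{\sigma_j}(y)>y^{1/4}\text{ for some }j\big)
\le Cy^{1/5}.
\]
\end{lemma}

\begin{proof}
Let $\rho=y^{1/4}$. Let $h_t(w)$ be $\Im w$ times the probability that an
independent excursion from $w$ to $\infty$ avoids the given set $Y[0,t]$.
This is nonincreasing and right continuous in $t$. For $t\in G$, the
$h$-transform formula gives $h_t=\Im f_t^{-1}$ on $H_t$.

Let $\Delta$ be a closed disk of radius $\rho/20$ contained in
$\{\Im w\ge\rho/16\}$. Let $S$ be the first time that $h_t\le2y$ on all of
$\Delta$, and let $\tau$ be the hitting time of $\Delta$. Consider the event
\[
E_\Delta=\{S\le\tau<\infty,\ Y[\tau,\infty)\cap Y[0,S]=\emptyset\}.
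\]
The ordinary strong Markov property at $\tau$ gives
$\pr(E_\Delta)\le32y/\rho$.

Suppose that the event in the lemma occurs, and let $j$ be the first index
that witnesses it. Write $f=f_{\sigma_j}$ and $z=f(iy)$. Since $K_{\sigma_j}$
lies in the unit disk, $|z|$ and $a_{\sigma_j}(y)$ are bounded by an absolute
constant. By Koebe's theorem, $f(D(iy,y/2))$ contains $D(z,\rho/8)$. Center
$\Delta$ at the point of $(\rho/100)\Z^2$ nearest to $z$. Then
\[
D(z,\rho/25)\subset\Delta\subset D(z,\rho/16).
\]
Thus $\Delta$ is a disk of the kind above, and $S\le\sigma_j<\tau$. As
$\sigma_j$ is a cuttime, $E_\Delta$ occurs provided that $\tau<\infty$.

By Koebe's theorem again, $f^{-1}(\Delta)\supset D(iy,c\rho y)$. So by Fact
\ref{restart}, the conditional probability of $\tau<\infty$ given
$\GG_{\sigma_j}$ is at least $c/\log(1/y)$. There are at most $C\rho^{-2}$
possible disks $\Delta$. Summing over the disjoint cases for $j$, we find
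that the probability in the lemma is at most
$C\log(1/y)\,y\rho^{-3}\le Cy^{1/5}$.
\end{proof}

\section{The cost of a spiral}\label{s.cost}

In this section we force the excursion to wind into a point along one arm of
a double spiral and to leave along the other.

\begin{definition}
A cuttime $t$ of $Y$ is a {\bf spiral cuttime} with parameters
$(z,r,s,\Theta,M)$ if $z\in H_t$, if $|Y(t)-z|<s/M$, and if a continuous
branch of $\arg(\cdot-z)$ on $K_t$ differs by at least $\Theta$ between any
point of $K_t$ in the outer collar and any point of $K_t$ in the inner
collar.
\end{definition}

The branch exists because $z$ is joined to infinity outside $K_t$. An arc in
$K$ that starts in $K_t\setminus\overline D(z,Mr)$ and ends outside $K_t$
stays in $K_t$ until it reaches $Y(t)$. So it has a spiral with the same
parameters.

\begin{proposition}\label{cost}
Let $0<\eps<1/2$, $M>1$ and $r=1/(100M)$. For every sufficiently small $p>0$
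there are $s$ and $\Theta$ with
\[
\log(r/s)\le\eps\log(1/p),\qquad
\Theta^2\ge(3/4-\eps)\log(r/s)\log(1/p),
\]
so that with probability at least $p$ the excursion has a spiral cuttime
with parameters $(i,r,s,\Theta,M)$ before time $T_4$.
\end{proposition}

Locally, a tight spiral looks like a large number of disjoint parallel paths.
Their cost is given by the following theorem. Let $\xi_k=k(2k+1)/3$.

\begin{fact}[\citealp{lsw01a}, Theorem 1.1]\label{lsw}
Start $k\ge2$ independent Brownian motions at distinct points of $\HH$. The
probability that up to time $t$ they stay in $\HH$ and have pairwise disjoint
traces is $t^{-\xi_k/2+o(1)}$.
\end{fact}

Let $R=(0,\Lambda)\times(0,\pi)$. For $u$ on the left side of $R$, let $n_u$
be the It\^o measure of planar excursions from the imaginary axis that start
at $u$. We restrict it to excursions that enter $R$ and leave it through the
right side, and stop them there. Call these paths {\bf crossings}, and let
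$\mu=\int n_u\,|du|$. This finite measure is invariant under time reversal
combined with the reflection that swaps the two vertical sides.

We will use the last exit formula \citep{maisonneuve} in the following form.
Run Brownian motion from a point $w$ of a domain $U$ with Green function
$G_U$. The intensity measure of the crossings that it begins before leaving
$U$ is
\begin{equation}\label{exit}
c\int G_U(w,u)\,n_u\,|du| .
\end{equation}

The next lemma says that disjoint crossings can be taken to have well
separated ends. It is a weak form of the separation lemma of \cite{lawler96}.

\begin{lemma}\label{block}
For each $k\ge2$ there are $\delta\in(0,1)$ and arbitrarily large $\Lambda$
with the following property. There are points $u_1,\dots,u_k$ on the left
side of $R$ and $v_1,\dots,v_k$ on the right side, listed upwards, at
distance at least $\delta/2$ from each other and from the corners, so that
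\[
\mu^{\otimes k}(E)\ge e^{-(\xi_k+1)\Lambda}.
\]
Here $E$ is the set of $k$-tuples of disjoint crossings in which the $n$th
starts within $\delta/200$ of $u_n$, ends within $\delta/200$ of $v_n$, and
stays at distance at least $\delta/2$ from the other marked points. The
heights of the marked points belong to a finite set that does not depend on
$\Lambda$.
\end{lemma}

\begin{proof}
Let $q(\Lambda)$ be the $\mu^{\otimes k}$-measure of the set of disjoint
$k$-tuples. In Fact \ref{lsw}, start the paths in the unit disk and take
$t=e^{(2+\eps)\Lambda}$. Except with superexponentially small probability in
$\Lambda$, all of them reach modulus $e^\Lambda$ by time $t$. Stop them
there, apply the logarithm, and keep the parts after their last visits to the
imaginary axis. By \eqref{exit}, on the event that the paths stay in the
strip, the law of these parts is at most $C\mu^{\otimes k}$. As $\eps>0$ is
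arbitrary,
\[
q(\Lambda)\ge e^{-\xi_k\Lambda-o(\Lambda)} .
\]
In particular, infinitely many integers $\Lambda$ satisfy
$q(\Lambda)\ge e^{-\xi_k-1}q(\Lambda-1)$. We consider only these.

Call a disjoint tuple bad on the right if the terminal point of some crossing
is within $\delta$ of a corner or of another crossing. Stop all crossings at
real part $\Lambda-1$. From there they continue as independent Brownian
motions. Such a motion has probability at most $C\delta$ of hitting a given
disk of radius $\delta$ centered on $\{\Re w=\Lambda\}$ before it hits this
line. So the tuples that are bad on the right have measure at most
$Ck^2\delta\,q(\Lambda-1)$. By reversal the same is true on the left. For a
small $\delta$ depending only on $k$, the remaining tuples have measure at
least $q(\Lambda)/2$.

Order the crossings from bottom to top, and divide both vertical sides into
intervals of length at most $\delta/200$. Some choice of intervals for the
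$2k$ endpoints carries a fraction of the measure that depends only on $k$.
Take their midpoints as the marked points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cost}]
Fix a large even $k$, and let $\delta$ and a large $\Lambda$ be as in Lemma
\ref{block}. For an integer $m\ge1$ put
\[
\ell=\Lambda+1,\qquad N=km,\qquad s=rM^{-2}e^{-2\pi^2m/\ell}.
\]

{\bf The route.} Use the coordinate $w\in\CC/\ell\Z$ for the point
$i+(r/M)e^{2\pi iw/\ell}$. The annulus between the two collars becomes the
band $0<\Im w<m\pi$. Stack $m$ copies $R+j\pi i$, $0\le j<m$, of the
rectangle in this band. Number their marked points upwards as
$u_1,\dots,u_N$ and $v_1,\dots,v_N$. Call the strip $\Lambda\le\Re w\le\ell$
the {\bf gap}. It has the points $v_n$ on one side and the points $u_n$ on
the other.

For $n\le N-2$, join $v_n$ to $u_{n+2}$ by a segment across the gap, and let
$U_n$ be its $\delta/100$-neighborhood. The segments have slopes of absolute
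value at most $2\pi$ and are at vertical distance at least $\delta/2$ from
each other. So the tubes $U_n$ are disjoint, and $U_n$ meets the rectangles
only within $\delta/10$ of $v_n$ and $u_{n+2}$.

There are four loose ends. The points $u_1,u_2$ lie below all the segments,
and $v_{N-1},v_N$ lie above them. We attach to these ends four simply
connected tubes, disjoint from each other and from the $U_n$. Each contains
the $\delta/100$-disk about its loose end, and from there runs along the gap
once across the nearer collar. Beyond the collars, in the original
coordinate, they continue as follows.
\begin{itemize}
\item $V_1$ leads from $u_1$ to $0$ within $\HH\cap D(0,2)$, and contains a
half disk about $0$.
\item $V_2$ leads from $u_2$ to $3i$ within $\HH\cap D(0,4)$.
\item $V_3$ and $V_4$ lead from $v_{N-1}$ and $v_N$ to opposite sides of a
small rectangle $R_*$ whose closure lies in $D(i,s/M)$. The tube $V_4$
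contains $i$.
\end{itemize}
Almost every crossing of $R_*$ has a cuttime in its interior, because it is a
conformal image of $Y$. Its part before the cuttime is at positive distance
from the terminal side, and its part after the cuttime is at positive
distance from the initial side. So we can let $V_3$ and $V_4$ cover these two
sides but enter $R_*$ only slightly, so that the following set $E_*$ has
positive measure. It consists of the crossings that have a cuttime up to
which they avoid $V_4$ and from which on they avoid $V_3$. The outer tubes
can be chosen independently of $m$. Up to scaling about $i$, so can the inner
tubes and $R_*$.

We ask $Y$ to do the following. It moves in $V_1$ to $u_1$, makes a crossing
to $v_1$, moves in $U_1$ to $u_3$, and continues through the odd indices up
to $v_{N-1}$. It then moves in $V_3$, crosses $R_*$, and moves in $V_4$ to
$v_N$. It makes a backward crossing to $u_N$, moves in $U_{N-2}$ to
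$v_{N-2}$, and continues through the even indices down to $u_2$. Finally it
moves in $V_2$ to a small disk about $3i$, and never returns to height $2$.
Here reaching a marked point means reaching its side within distance
$\delta/200$ of it. We also ask that the $k$ crossings of each rectangle,
read from left to right, form a translate of an element of $E$, and that the
crossing of $R_*$ be in $E_*$.

{\bf The probability.} Consider the part of the route from a fixed compact
disk in $V_1$ to the disk about $3i$. There the law of $Y$ has density
bounded below with respect to Brownian motion, so by conformal invariance we
may compute with Brownian motion in the coordinate $w$.

Apply \eqref{exit} in $U_n$. A crossing leaves $U_n$, so at most one begins
before the exit from $U_n$. The Green function of $U_n$ between its two
terminal intervals is bounded below by a constant depending only on $k$,
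since there are finitely many possible shapes. Thus, whatever happened
before, the motion traverses the tube and then makes the next crossing with a
law that is at least $c_k\mu$ on crossings with the prescribed starting
interval. By reversal, the same holds for the backward crossings. Each
crossing ends at a stopping time, so these bounds multiply.

The four end tubes, the crossing of $R_*$ and the final escape contribute a
factor $c>0$ that does not depend on $m$. Integrating over $m$ copies of $E$,
we see that the route is followed with probability at least
\begin{equation}\label{prob}
c\,c_k^{\,km}e^{-(\xi_k+1)\Lambda m}\ge c\,e^{-(\xi_k+2)\ell m},
\end{equation}
provided that $\Lambda$ was chosen large enough in terms of $k$.

{\bf The winding.} Suppose that the route is followed, and let $t$ be the
cuttime of the crossing of $R_*$. Before $t$ the path uses the odd crossings
and tubes, together with $V_1$ and $V_3$. After $t$ it uses the even ones,
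$V_4$, $V_2$ and the region above height $2$. The crossings are disjoint, and
each tube meets only the crossings that it connects. Hence $t$ is a cuttime
of $Y$, and $t<T_4$. The tube $V_4$ joins $i$ to the future and avoids the
past, so $i\in H_t$.

The past meets the outer collar only in $V_1$ and the inner collar only in
$V_3$, in both cases within the gap. In between it goes $N/2$ times around
the cylinder. So the argument about $i$ differs by at least $\pi N-1$ between
points of $Y[0,t]$ in the two collars. Every circle about $i$ in a collar
meets the future, and so is not contained in $K_t$. A point of $K_t$ on such
a circle is therefore joined to $Y[0,t]$ by an arc of the circle within
$K_t$, along which the argument changes by less than $2\pi$. Thus $t$ is a
spiral cuttime with $\Theta=\pi km-15$.

Given a small $p$, take the largest $m$ for which the right side of
\eqref{prob} is at least $p$. Since $\log(r/s)=2\log M+2\pi^2m/\ell$, as
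$p\to0$ we have
\[
\frac{\log(r/s)}{\log(1/p)}\to\frac{2\pi^2}{(\xi_k+2)\ell^2},\qquad
\frac{\Theta^2}{\log(r/s)\log(1/p)}\to\frac{k^2}{2(\xi_k+2)} .
\]
For large $k$ the first limit is below $\eps$ and the second is above
$3/4-\eps$.
\end{proof}

\section{Spirals at every cutpoint}\label{s.proof}

It remains to show that the excursion has enough chances to build a spiral.

\begin{proposition}\label{dense}
Let $b<9/16$ and $M>1$. Almost surely, every open interval that meets $G$
contains spiral cuttimes with parameters $(z,r,s,\Theta,M)$, where $r$ is
arbitrarily small and
\begin{equation}\label{tight}
\Theta^2\ge b\,\log(r/s)\log(1/s).
\end{equation}
\end{proposition}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{bm}]
Let $t$ be a positive cuttime of $Y$. By the proposition, applied to
countably many pairs $(b,M)$, there are spiral cuttimes $t_n\to t$ with
$M_n\to\infty$ and $M_nr_n\to0$ that satisfy \eqref{tight} with
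$b_n\to9/16$. Their centers converge to $Y(t)$.

Let $\gamma\subset K$ run from a point $x_1\in K_t\setminus\{Y(t)\}$ to a
point $x_2\notin K_t$. By \eqref{convex}, for large $n$ we have
$x_1\in K_{t_n}\setminus\overline D(z_n,M_nr_n)$ and $x_2\notin K_{t_n}$. So
$\gamma$ has a spiral with the parameters of $t_n$, and
$\tw(\gamma,Y(t))\ge9/16$.

The image of $Y$ under $w\mapsto-1/w$, run backwards, is again an excursion.
Together with Lemma \ref{inv}, this covers arcs that cross in the opposite
direction. The statement for $B$ follows from Lemma \ref{inv} and the
paragraph after Fact \ref{dimfact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely $B[0,1]$ has a cuttime in $(0,1)$, and every subpath crosses
there. The cuttimes of $Y$ accumulate at $0$ by Lemma \ref{localdim}, so
every arc in $K$ with an endpoint at $0$ crosses at one of them. By Theorem
\ref{bm}, each of these arcs has an interior point at which its twist is at
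least $9/16$ for both orientations.

By Theorem \ref{sle} and Lemma \ref{inv}, a locally $\SLE_\kappa$ arc with
$\kappa<1$ almost surely has no such point. The first assertion concerns only
the law of $B$ or $Y$, and the second only the law of $\gamma$. So both hold
in every coupling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Choose $0<\beta<\beta'<3/4$ and $\eps\in(0,1/2)$ with
\begin{equation}\label{choice}
\frac{3/4-\eps}{1/\beta+\eps}>b .
\end{equation}
By scaling, and since $b<9/16$ is arbitrary, it suffices to treat intervals
$I\subset(0,T_1)$. If $I$ meets $G$, then by Lemma \ref{localdim} it contains
rationals $q<q'$ with a cuttime in $(q,q')$, and a further cuttime $t'>q'$.
Fix $q$ and $q'$, and let
\[
\Omega_0=\{q'<T_1,\ G\cap(q,q')\ne\emptyset\}.
\]
Let $\mathcal H$ be the $\beta'$-dimensional Hausdorff content of
$Y(G\cap(q,q'))$. By Lemma \ref{localdim} it is positive on $\Omega_0$.

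{\bf The trials.} Let $\delta$ be a small power of $2$, and let $\sigma_0$ be
the first cuttime at or after $q$. Given $\sigma_j$, let $\tau_j$ be the
time, on the clock of $Y$, at which $Y^{\sigma_j}$ reaches modulus $4\delta$.
Let $\sigma_{j+1}$ be the first cuttime at or after $\tau_j$. By Fact
\ref{restart} the increments of $\hcap K_{\sigma_j}$ are independent,
identically distributed and positive, so $\sigma_j\to\infty$. The intervals
$[\sigma_j,\tau_j]$ cover $G\cap[q,\infty)$. With
$d_j=\diam Y[\sigma_j,\tau_j]$, this gives
\begin{equation}\label{cover}
\sum_{j:\,\sigma_j<q'}d_j^{\beta'}\ge\mathcal H .
\end{equation}

Call $j$ {\bf regular} if $\sigma_j<\min(q',T_1)$ and
$a_{\sigma_j}(y)\le y^{1/4}$ for all powers of two $y\le\delta$. By Lemma
\ref{holder}, the probability that $\Omega_0$ holds and some index in
\eqref{cover} is not regular is at most $C\delta^{1/5}$. For regular $j$, let
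$y_j\le\delta$ be a power of two that maximizes $a_{\sigma_j}$, and set
\[
\rho_j=a_{\sigma_j}(y_j)\le\delta^{1/4},\qquad p_j=\rho_j^\beta .
\]
For other $j$ set $p_j=0$. These quantities are $\GG_{\sigma_j}$-measurable.

Let $\alpha=(\beta'-\beta)/4$. For regular $j$, Fact \ref{restart} and Lemma
\ref{diam} give
\[
\ev\big(d_j^{\beta'}\,\big|\,\GG_{\sigma_j}\big)
\le C\sum_{y\le\delta}a_{\sigma_j}(y)^{\beta'}
\le Cp_j\sum_{y\le\delta}y^\alpha\le C\delta^\alpha p_j ,
\]
where the sums run over powers of two. So for any $L$, the sum of
$d_j^{\beta'}$ over the regular $j$ with $p_0+\dots+p_j\le L$ has expectation
at most $C\delta^\alpha L$. Comparing with \eqref{cover}, we get
\begin{equation}\label{many}
\pr\Big(\Omega_0,\ \sum_jp_j\le L\Big)\le
C\delta^{1/5}+\pr(\Omega_0,\ \mathcal H\le\delta^{\alpha/2})+CL\delta^{\alpha/2},
\end{equation}
which tends to $0$ with $\delta$.

Call a regular $j$ {\bf successful} if $Y^{\sigma_j}/y_j$ satisfies the event
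of Proposition \ref{cost}, with $p=p_j$ and with $2M$ in place of $M$. For
small $\delta$, this has conditional probability at least $p_j$ given
$\GG_{\sigma_j}$. The event concerns a cuttime before $\tau_j$ and the path
up to that cuttime, so it is $\GG_{\sigma_{j+1}}$-measurable. Therefore
\[
e^{p_0+\dots+p_{n-1}}\,\mathbf 1(\text{no }j<n\text{ is successful})
\]
is a supermartingale, and the probability that $\sum p_j>L$ with no success
is at most $e^{-L}$. In view of \eqref{many}, the probability that $\Omega_0$
holds with no success tends to $0$ with $\delta$. So almost surely on
$\Omega_0$, there is a success for infinitely many $\delta$.

{\bf The image of a success.} Suppose that $j$ is successful, with parameters
$(i,r_0,s_0,\Theta_0,2M)$, where $r_0=1/(200M)$. Let $t\in[\sigma_j,\tau_j]$
be the corresponding cuttime of $Y$, and let
$\varphi(w)=f_{\sigma_j}(y_jw)$. Then $|\varphi'(i)|=\rho_j$. By the
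distortion theorem, \eqref{dist} holds for $z=i$ and $|w-i|\le1/100$. The
logarithm there has a continuous branch on all of $\overline\HH$, and
$K_{\sigma_j}$ is disjoint from $\varphi(\HH)$. It follows that $t$ is a
spiral cuttime of $Y$ with parameters
\[
(z,r,s,\Theta,M)=(\varphi(i),\ \rho_jr_0,\ \rho_js_0,\ \Theta_0-1,\ M).
\]
Here $r\le\delta^{1/4}$ and $r/s=r_0/s_0$, while
\[
\log(1/s)\le(1/\beta+\eps)\log(1/p_j)+\log(1/r_0).
\]
As $p_j\le\delta^{\beta/4}$, Proposition \ref{cost} and \eqref{choice} give
\eqref{tight} once $\delta$ is small.

Finally, we check that $t\in I$. Clearly $t\ge q$, and
$\hcap K_t\le\hcap K_{q'}+16\delta^2$. Since $t'$ is a cuttime after $q'$, we
have $Y(t')\notin K_{q'}$, and so $\hcap K_{t'}>\hcap K_{q'}$. Hence $t<t'$
for small $\delta$.
\end{proof}

\subsection*{Open questions}

\begin{question}
What is the infimum of the $\kappa$ for which a locally $\SLE_\kappa$ arc can
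join $0$ to $\infty$ in the trace of $Y$? By Theorem \ref{main} and
\cite{cai} it lies in $[1,2]$. Does it change if the trace is replaced by its
filling?
\end{question}

\begin{question}
Is the constant $9/16$ sharp for $K$? A natural candidate for an extremal arc
joins consecutive cutpoints by hyperbolic geodesics of the interior of $K$.
In the trace itself the constant may be larger, because there the arc can
also be obstructed between cutpoints.
\end{question}

\end{document}
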